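\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{df}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Two-site proofs of self-duality and shock dynamics\\
for the $n$-component priority ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Belitsky and Sch\"utz on the
$n$-component priority asymmetric simple exclusion process. Self-duality
follows from a comparison of four colours at one bond, in three cases that do
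not depend on $n$. The result passes to infinite lattices without a limiting
procedure. The evolution of product measures with $K$ coloured shocks follows,
independently of duality, from a telescoping two-site identity. No
representation theory is used. The argument also corrects, for $n\geq3$, a
colour exchange rate in the arXiv statement of the shock theorem.
\\[.3cm]\textbf{Keywords:} Multi-species exclusion process, Duality, Shocks
\\[.3cm]\textbf{AMS subject classifications:} 60K35. Secondary: 82C22
\end{abstract}

\section{Introduction}

\subsection{Informal overview: Process, method, and results}

In the $n$-component priority asymmetric simple exclusion process ($n$-ASEP)
each site of an interval of $\Z$ carries a colour in $\{0,\dots,n\}$, with $0$
read as a vacancy. Two neighbours trade places at rate $wq$ when the larger
colour is on the left, and at rate $wq^{-1}$ when it is on the right.

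Belitsky and Sch\"utz \cite{BS} proved that this process is self-dual. They
conjugate the generator to the Perk--Schultz Hamiltonian, transport the
$U_q[\mathfrak{gl}(n+1)]$-symmetry of that operator, and evaluate the matrix
elements of a product of $n$ $q$-exponentials. From self-duality, a further
similarity transformation and a thermodynamic limit they then derive the
evolution of a family of shock measures. We prove both results directly from
the jump rates.

(i) {\it Self-duality} (Theorem \ref{T:dual}). The duality function can be
written in terms of comparisons between the colours of its two arguments. At
a given bond only four comparisons matter, whatever the number of colours and
the size of the lattice. The whole proof is the half page of
Sec.~\ref{S:dual}. Since it works bond by bond, one can condition on the
Poisson clocks, and this settles the infinite lattices
(Corollary \ref{C:inf}).

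(ii) {\it Shocks} (Theorem \ref{T:shock}). Each bond acts on a shock measure
as a move of the shock markers, plus a discrete gradient of signed measures of
total mass zero. The gradients cancel in the sum over $\Z$ and leave no
boundary term. For $n\geq3$ one of the rates that we obtain differs from the
one printed in the arXiv version of \cite{BS}. Remark \ref{R:rate} shows that
the change is necessary.

The remaining main result of \cite{BS}, on reversible measures, is elementary
and is not needed for (i) or (ii). We include it for completeness.

\subsection{Setting of the problem}

Self-duality for $n=1$ is due to Sch\"utz \cite{S97}, and for $n=2$ to
Belitsky and Sch\"utz \cite{BS15} and Kuan \cite{K1}. For general $n$ it was
obtained in \cite{BS} and, with a closely related function, in \cite{K2}.
Later treatments use Schur--Weyl duality \cite{K3} or the $*$-bialgebra
structure of quantum groups \cite{FKZ}. Chen, de Gier and Wheeler \cite{CGW}
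formulate duality bond by bond, as we do, and construct solutions from the
deformed Knizhnik--Zamolodchikov equation. Direct verifications are known for
$n=1$ \cite{BCS} and for a different duality of the coloured totally
asymmetric process \cite{BB}. We have not found the argument of
Sec.~\ref{S:dual} in the literature. It starts from the function discovered in
\cite{BS}. The algebraic methods remain the way to find such functions.

Product shock measures at special densities appear in \cite{DLS}, and their
random walk evolution for $n=1$ in \cite{BS02}. For $n\leq2$ there are proofs
by local generator computations \cite{KJS,BFKR}, with recent extensions to open
boundaries \cite{S22,Ba}. These are the closest precedents for
Sec.~\ref{S:shock}. Cancellation of a discrete gradient is the mechanism of the
matrix product ansatz \cite{DEHP}, and added gradients are also used in
\cite{BS,S22}. Our contribution here is a single two-site identity that covers
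all marker colours at once. The reversal of Poisson clocks used in
Sec.~\ref{S:inf} is the classical device of Harris \cite{H}.

\subsection{Structure of the paper}

Sec.~2 fixes the notation, Sec.~3 states the results, and Sec.~4 contains the
proofs. Numbered references to \cite{BS} are to its arXiv version.

\section{The $n$-component priority ASEP}

\subsection{Definitions and notation}

Fix $n\geq1$, $w>0$ and $q\geq1$. The lattice $\Lambda$ is an interval of $\Z$,
finite or infinite. A configuration is an element $\eta=(\eta_k)$ of
$\Omega=\{0,\dots,n\}^\Lambda$. Bond $r$ is the pair of sites $(r,r+1)$, and
$\eta^{r}$ is $\eta$ with the colours on this bond interchanged. We use
$\sgn(0)=0$.

For a finite lattice $\Lambda=[L^-,L^+]\cap\Z$ with $L$ sites, let
$N^\alpha(\eta)$ be the number of sites of colour $\alpha$, and put
\begin{equation}\label{M}
M^\alpha(\eta)=\sum_{l\in\Lambda}\one\{\alpha\leq\eta_l\},\qquad
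M^\alpha_k(\eta)=\sum_{l\in\Lambda}\sgn(k-l)\,\one\{\alpha\leq\eta_l\}.
\end{equation}

\subsection{The generator}

The process $\eta(t)$ has generator $\cL=\sum_r\cL_r$, where the sum runs over
the bonds of $\Lambda$ and
\begin{equation}\label{gen}
\cL_rf(\eta)=w\,q^{\sgn(\eta_r-\eta_{r+1})}\,[f(\eta^r)-f(\eta)].
\end{equation}
On infinite lattices we use two standard facts about systems with bounded
rates of finite range \cite{L,H}. First, the closure of $\cL$, defined on
cylinder functions, generates the Feller semigroup $S_t$ of the process on
$C(\Omega)$. Second, the process can be built from independent Poisson clocks
of rate $\kappa=w(q+q^{-1})$, one for each bond, by applying the Markov kernel
$P_r=1+\cL_r/\kappa$ whenever clock $r$ rings.

For a function $D(\zeta,\eta)$ of two configurations, a superscript $(1)$ or
$(2)$ on an operator indicates the argument on which it acts. The process is
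{\it self-dual} with respect to $D$ if
\begin{equation}\label{sd}
\E^\eta D(\zeta,\eta(t))=\E^\zeta D(\zeta(t),\eta)\qquad\text{for all }t\geq0.
\end{equation}

\section{Results}

\subsection{Reversible measures}

Write $[m]=(q^m-q^{-m})/(q-q^{-1})$, with $[m]=m$ for $q=1$, and
$[m]!=[1]\cdots[m]$.

\begin{theo}\label{T:rev}
{\rm(\cite[Theorem 3.1]{BS})} On a finite lattice the measure
$\pi(\eta)=q^{\sum_{l<k}\sgn(\eta_k-\eta_l)}$ is reversible. The set of
configurations with colour numbers $\vec N=(N^0,\dots,N^n)$ has $\pi$-mass
\[
C(\vec N)=\frac{[L]!}{[N^0]!\cdots[N^n]!},
\]
and $\pi/C(\vec N)$ is the only invariant probability measure on this set. For
real $\mu_1,\dots,\mu_n$ the measure
$e^{\sum_\alpha\mu_\alpha N^\alpha(\eta)}\pi(\eta)$ is invariant, with total
mass $\sum_{\vec N}e^{\sum_\alpha\mu_\alpha N^\alpha}C(\vec N)$.
\end{theo}

\subsection{Duality}

\begin{theo}\label{T:dual}
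{\rm(Self-duality, \cite[Theorem 3.5]{BS})} Let $\Lambda$ be finite, let
$c_0,\dots,c_n\in\C$, and define
\begin{equation}\label{D}
D(\zeta,\eta;\vec c\,)=\prod_{k\in\Lambda}\one\{\zeta_k\leq\eta_k\}\;
q^{\,M_k^{\zeta_k}(\eta)+c_{\zeta_k}(M^{\zeta_k}(\eta)-L)} .
\end{equation}
Then $\cL_r^{(1)}D=\cL_r^{(2)}D$ for every bond $r$, and the $n$-ASEP is
self-dual with respect to $D$.
\end{theo}

In \cite{BS} the $k$-th factor of \eqref{D} is written as a product over
colours $\alpha$, in which only the term $\alpha=\zeta_k$ differs from $1$.

On any lattice define
\begin{align*}
I^+(\zeta,\eta)&=\#\{(k,l):\ l<k,\ \eta_l<\zeta_k\},\\
I^-(\zeta,\eta)&=\#\{(k,l):\ l>k,\ \eta_l<\zeta_k\},\\
D^\pm(\zeta,\eta)&=\one\{\zeta_k\leq\eta_k\text{ for all }k\}\;
q^{\mp2I^\pm(\zeta,\eta)} .
\end{align*}
An infinite power of $q$ is read as a limit, and $0\cdot\infty=0$. The next
statement contains \cite[Corollary 3.7]{BS}.

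\begin{cor}\label{C:inf}
Let $\Lambda$ be any interval of $\Z$, let $\zeta$ have finitely many non-zero
sites, and let $\eta$ be arbitrary. Then \eqref{sd} holds for $D^+$ and for
$D^-$, as an identity in $[0,\infty]$. For $D^+$ both sides are finite. For
$D^-$ they are finite whenever $\eta_l=n$ for all but finitely many sites
$l\geq0$.
\end{cor}

\subsection{Microscopic structure of shocks}

Here $\Lambda=\Z$. Fix $K\geq1$ and densities $\rho_0,\dots,\rho_K\in(0,1)$
with
\begin{equation}\label{rho}
\frac{\rho_j}{1-\rho_j}=q^2\,\frac{\rho_{j-1}}{1-\rho_{j-1}},
\qquad 1\leq j\leq K.
\end{equation}
Let $e_\alpha$ be the unit mass at colour $\alpha$, and put
$p_j=(1-\rho_j)e_0+\rho_je_n$.

\begin{df}
{\rm(Shock measure)} A marker configuration $\bfx$ consists of sites
$x_1<\dots<x_K$ and colours $\beta_1,\dots,\beta_K\in\{0,\dots,n\}$. Set
$x_0=-\infty$ and $x_{K+1}=\infty$. The shock measure $\nu_\bfx$ is the product
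measure with marginal $e_{\beta_j}$ at $x_j$ and marginal $p_j$ at the sites
strictly between $x_j$ and $x_{j+1}$.
\end{df}

The measures of \cite{BS} are those with $\rho_0/(1-\rho_0)=q^{\lambda-K}$ and
all $\beta_j<n$. By \eqref{rho} we may define
\begin{equation}\label{v}
v_j=q\,\frac{1-\rho_j}{1-\rho_{j-1}}=q^{-1}\frac{\rho_j}{\rho_{j-1}},\qquad
J_j=w(q-q^{-1})\rho_j(1-\rho_j).
\end{equation}
Multiplying $\rho_j-\rho_{j-1}=\rho_j(1-\rho_{j-1})-\rho_{j-1}(1-\rho_j)$ by
$wv_j^{\pm1}$ gives
\begin{equation}\label{RH}
wv_j(\rho_j-\rho_{j-1})=J_j,\qquad wv_j^{-1}(\rho_j-\rho_{j-1})=J_{j-1}.
\end{equation}
Thus $wv_j^{\pm1}$ are the hopping rates used in \cite{BS}.

\begin{df}
{\rm(Shock exclusion process)} Marker $j$ jumps one step to the right at rate
$wv_j$ and one step to the left at rate $wv_j^{-1}$, provided the target site
holds no marker. If $x_{j+1}=x_j+1$, markers $j$ and $j+1$ exchange their
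colours at rate $wq^{\sgn(\beta_j-\beta_{j+1})}$. We denote the generator by
$\cM$ and the transition probabilities by $P(\bfy,t|\bfx,0)$.
\end{df}

\begin{theo}\label{T:shock}
{\rm(\cite[Theorem 3.12]{BS}, see Remark \ref{R:rate})} The $n$-ASEP on $\Z$
with initial law $\nu_\bfx$ has at time $t$ the law
\begin{equation}\label{evol}
\nu_\bfx(t)=\sum_\bfy P(\bfy,t|\bfx,0)\,\nu_\bfy .
\end{equation}
\end{theo}

\begin{rem}\label{R:rate}
{\rm In \cite[Definition 3.9]{BS} two markers of distinct non-zero colours
exchange them at the inverted rate $wq^{\sgn(\beta_{j+1}-\beta_j)}$. All other
rates agree with ours, so the statements coincide for $n\leq2$. For $n\geq3$
and $q>1$ the inverted rate is incompatible with \eqref{evol}. Indeed, let
$\bfx$ have two markers, of colours $(2,1)$, at the sites $(0,1)$. Let $\bfx'$
have colours $(1,2)$ at the same sites, and let $A=\{\eta_0=1,\eta_1=2\}$.
Unmarked sites carry only the colours $0$ and $n$, so
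$\nu_\bfy(A)=\one\{\bfy=\bfx'\}$. Hence \eqref{evol} forces
$P(\bfx',t|\bfx,0)=\nu_\bfx(t)(A)$, and by \eqref{gen} this equals $wqt+o(t)$.
The rate must therefore be $wq$, not $wq^{-1}$.}
\end{rem}

\section{Proofs}

\subsection{Proof of Theorem \ref{T:rev}}

Detailed balance is the relation
$\pi(\eta^r)=q^{2\sgn(\eta_r-\eta_{r+1})}\pi(\eta)$. Adjacent transpositions
generate all permutations, which gives uniqueness for fixed $\vec N$. Put
$s_\alpha=\sum_{\beta<\alpha}N^\beta$. If the last site has colour $\alpha$, the
pairs containing that site contribute the factor $q^{s_\alpha+s_{\alpha+1}-L}$
to $\pi$. The formula for $C(\vec N)$ therefore follows by induction on $L$
from
\[
\sum_{\alpha=0}^nq^{s_\alpha+s_{\alpha+1}-L}[N^\alpha]
=\sum_{\alpha=0}^n\frac{q^{2s_{\alpha+1}-L}-q^{2s_\alpha-L}}{q-q^{-1}}=[L],
\]
read as a limit when $q=1$. The last assertion follows by summing over
$\vec N$. \qed

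\subsection{Proof of Theorem \ref{T:dual}}\label{S:dual}

The factor of $D$ that contains $\vec c$ depends only on the colour numbers of
$\zeta$ and $\eta$. By \eqref{M}, the rest of $D$ is
\[
\prod_k\one\{\zeta_k\leq\eta_k\}\;\prod_{k,l}q^{\sgn(k-l)\one\{\zeta_k\leq\eta_l\}} .
\]
Fix a bond $r$ and write $(\zeta_r,\zeta_{r+1})=(\alpha,\beta)$ and
$(\eta_r,\eta_{r+1})=(\gamma,\delta)$. The factors whose indices all lie in
$\{r,r+1\}$ multiply to
\[
F=\one\{\alpha\leq\gamma,\ \beta\leq\delta\}\;
q^{\one\{\beta\leq\gamma\}-\one\{\alpha\leq\delta\}} .
\]
Every other site lies on the same side of $r$ as of $r+1$. The product of all
remaining factors is therefore unchanged by $\zeta\mapsto\zeta^r$ and by
$\eta\mapsto\eta^r$. These two swaps turn $F$ into, respectively,
\begin{align*}
F_1&=\one\{\alpha\leq\delta,\ \beta\leq\gamma\}\;
q^{\one\{\alpha\leq\gamma\}-\one\{\beta\leq\delta\}},\\
F_2&=\one\{\alpha\leq\delta,\ \beta\leq\gamma\}\;
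q^{\one\{\beta\leq\delta\}-\one\{\alpha\leq\gamma\}} .
\end{align*}
So it suffices to show that
\begin{equation}\label{two}
q^{\sgn(\alpha-\beta)}(F_1-F)=q^{\sgn(\gamma-\delta)}(F_2-F).
\end{equation}
Consider the conditions
\[
\text{(I)}\ \ \alpha\leq\gamma,\ \beta\leq\delta,\qquad\qquad
\text{(II)}\ \ \alpha\leq\delta,\ \beta\leq\gamma .
\]

\noindent$\bullet$ {\it Both hold, or neither does.} Then $F,F_1,F_2$ are all
$1$ or all $0$, and both sides of \eqref{two} vanish.

\smallskip
\noindent$\bullet$ {\it Only {\rm(I)} holds.} Then
$\alpha\leq\gamma<\beta\leq\delta$ or $\beta\leq\delta<\alpha\leq\gamma$. Hence
$\sgn(\alpha-\beta)=\sgn(\gamma-\delta)$ and $F_1=F_2=0$, so the two sides
agree.

\smallskip
\noindent$\bullet$ {\it Only {\rm(II)} holds.} Then $F=0$. Either
$\alpha\leq\delta<\beta\leq\gamma$ and $(F_1,F_2)=(q,q^{-1})$, or
$\beta\leq\gamma<\alpha\leq\delta$ and $(F_1,F_2)=(q^{-1},q)$. In each case
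both sides equal $1$.

\smallskip
This proves $\cL_r^{(1)}D=\cL_r^{(2)}D$, and hence $\cL^{(1)}D=\cL^{(2)}D$.
Operators acting on different arguments commute, so
$e^{t\cL^{(1)}}D=e^{t\cL^{(2)}}D$. This is \eqref{sd}. \qed

\subsection{Proof of Corollary \ref{C:inf}}\label{S:inf}

First let $\Lambda$ be finite and $\zeta_k\leq\eta_k$ for all $k$. Let $A_k$
and $B_k$ count the sites $l$ with $\eta_l<\zeta_k$ to the left and to the
right of $k$. Then
\[
M_k^{\zeta_k}(\eta)=(2k-L^--L^+)-A_k+B_k,\qquad
M^{\zeta_k}(\eta)-L=-A_k-B_k .
\]
The term in parentheses sums to zero over $k$, so
$D^\pm=D(\,\cdot\,,\cdot\,;\pm\vec1\,)$. Theorem \ref{T:dual} gives
$P_r^{(1)}D^\pm=P_r^{(2)}D^\pm$ on every finite lattice.

Now let $\Lambda$ be arbitrary and condition on the set $\omega$ of clock rings
in $[0,t]$. Almost surely the bonds that do not ring cut $\Lambda$ into finite
blocks, and the dynamics permutes colours within each block. Let $\Lambda'$ be
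a finite interval that is a union of blocks and contains the non-zero sites of
$\zeta$. Then $D^\pm=R^\pm D^\pm_{\Lambda'}$, where $D^\pm_{\Lambda'}$ is the
same function on the lattice $\Lambda'$, and $R^\pm\in[0,\infty]$ is the
contribution of the pairs $(k,l)$ with $k\in\Lambda'$ and $l\notin\Lambda'$.
Permutations within blocks, in either argument, do not change $R^\pm$. If
$r_1,\dots,r_m$ lists the rings inside $\Lambda'$ in order of time, then
\begin{align*}
\E^\eta[D^\pm(\zeta,\eta(t))\mid\omega]
&=R^\pm\,P^{(2)}_{r_1}\cdots P^{(2)}_{r_m}D^\pm_{\Lambda'}(\zeta,\eta)\\
&=R^\pm\,P^{(1)}_{r_m}\cdots P^{(1)}_{r_1}D^\pm_{\Lambda'}(\zeta,\eta).
\end{align*}
The last expression is the conditional expectation of $D^\pm(\zeta(t),\eta)$
given the time-reversed rings. These have the same law as $\omega$, and all
terms are non-negative, so averaging gives \eqref{sd}.

As for finiteness, $D^+\leq1$. Under the stated condition for $D^-$, the number
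of sites $l>k$ with $\eta_l<n$ is finite for each $k$. By time $t$ it has grown
by at most the number of rings of bond $k$. Summing over the non-zero sites $k$
of $\zeta$ bounds $I^-(\zeta,\eta(t))$ by a constant plus a Poisson variable,
which has all exponential moments. \qed

\subsection{Proof of Theorem \ref{T:shock}}\label{S:shock}

\noindent$\bullet$ {\it Step 1:} (One bond) For signed measures $u,u'$ on the
colours write $u\wedge u'=u\otimes u'-u'\otimes u$. By \eqref{gen}, a bond acts
on two-site measures through the linear map
\[
h(e_\alpha\otimes e_\beta)=w\,q^{\sgn(\alpha-\beta)}\,e_\beta\wedge e_\alpha .
\]
Define $\bar p_j=J_j(e_n-e_0)$ and $\bar e_\beta=0$. These signed measures have
total mass zero, and \eqref{RH} reads
\[
wv_j(p_j-p_{j-1})=\bar p_j,\qquad wv_j^{-1}(p_j-p_{j-1})=\bar p_{j-1}.
\]
A bond of $\nu_\bfx$ carries no marker, a marker at one of its two ends, or two
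markers. Using \eqref{v}, we find in these four cases
\begin{align*}
h(p_j\otimes p_j)&=J_j\,e_0\wedge e_n
 =p_j\otimes\bar p_j-\bar p_j\otimes p_j,\\[2mm]
h(e_\beta\otimes p_j)
&=w\,[q(1-\rho_j)e_0+q^{-1}\rho_je_n]\wedge e_\beta
 =wv_j\,p_{j-1}\wedge e_\beta\\
&=wv_j\,(p_{j-1}\otimes e_\beta-e_\beta\otimes p_j)+e_\beta\otimes\bar p_j,\\[2mm]
h(p_{j-1}\otimes e_\beta)
&=w\,e_\beta\wedge[q^{-1}(1-\rho_{j-1})e_0+q\rho_{j-1}e_n]
 =wv_j^{-1}e_\beta\wedge p_j\\
&=wv_j^{-1}(e_\beta\otimes p_j-p_{j-1}\otimes e_\beta)-\bar p_{j-1}\otimes e_\beta,\\[2mm]
h(e_\beta\otimes e_{\beta'})
&=w\,q^{\sgn(\beta-\beta')}(e_{\beta'}\otimes e_\beta-e_\beta\otimes e_{\beta'}).
\end{align*}
The second and third formulas also hold for $\beta\in\{0,n\}$, because
$e_\beta\wedge e_\beta=0$.

Let $g_r$ be the rate of the move of the shock exclusion process across bond
$r$, and let $\bfx^r$ be its result. If the bond carries no marker, set $g_r=0$
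and $\bfx^r=\bfx$. Let $u_k$ and $u'_k$ be the marginals of $\nu_\bfx$ and
$\nu_{\bfx^r}$, which agree off the bond. The four formulas are then the single
identity
\begin{equation}\label{loc}
h(u_r\otimes u_{r+1})=g_r\,(u'_r\otimes u'_{r+1}-u_r\otimes u_{r+1})
+u_r\otimes\bar u_{r+1}-\bar u_r\otimes u_{r+1}.
\end{equation}

\noindent$\bullet$ {\it Step 2:} (Sum over bonds) Let $f$ be a cylinder
function. Let $T_k$ be its integral against the product measure $\nu_\bfx$ with
the factor $u_k$ replaced by $\bar u_k$. By \eqref{loc},
\[
\nu_\bfx(\cL_rf)=g_r\,[\nu_{\bfx^r}(f)-\nu_\bfx(f)]+T_{r+1}-T_r .
\]
Since $\bar u_k$ has mass zero, $T_k=0$ unless $f$ depends on site $k$. The
terms $T_k$ therefore cancel in the sum over $r\in\Z$. With
$\Pi f(\bfx)=\nu_\bfx(f)$ we obtain
\begin{equation}\label{int}
\Pi\cL f=\cM\Pi f .
\end{equation}

\noindent$\bullet$ {\it Step 3:} (Integration in time) Both $\Pi$ and $\cM$ are
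bounded in the supremum norm, the latter because the total jump rate of the
markers is bounded. Hence \eqref{int} extends from cylinder functions to the
domain of the closure of $\cL$, which $S_t$ preserves. For a cylinder function
$f$ this gives $\frac{d}{dt}\Pi S_tf=\cM\Pi S_tf$, and so
$\Pi S_tf=e^{t\cM}\Pi f$. This is \eqref{evol}. \qed

\end{document}
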